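\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dw}{\mathbf{w}_2}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\Cone}{\mathcal{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
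\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Tangent cones to invariant measures]{Tangent cones to invariant measures of commuting expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wasserstein tangent cone to the set of common invariant measures of finitely many commuting \(C^2\) expanding maps, at their absolutely continuous invariant measure.
We show that, on every closed manifold, this cone contains an infinite-dimensional space of continuous vector fields, and we obtain embedded balls of every dimension made of \emph{exactly} invariant measures.
This answers a question of Finamore, Gomes and Rodrigues, who produced nearly invariant measures for linear maps of tori with coprime determinants.
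Then, for a single map, for maps of the circle and for diagonalisable toral endomorphisms, we prove that the cone is the whole space of first-order invariant directions.
An example on \(\T^2\) shows that this equality is false in general.
Finally, for pairs satisfying Host's hypotheses on \(\T^d\), \(d\ge3\), the set of invariant measures contains no non-constant rectifiable curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A map of a closed Riemannian manifold \(M\) acts by pushforward on the space \(\Prob(M)\) of probability measures.
The \(2\)-Wasserstein distance \(\dw\) gives that space a weak Riemannian structure \cite{Otto}, in which a gradient field \(v\) deforms a measure \(\mu_0\) along \(t\mapsto(\exp tv)_*\mu_0\).
Suppose that \(\phi_1,\dots,\phi_r\) commute and preserve \(\mu_0\), and let \(\Inv\) be the set of their common invariant probabilities.
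Two sets of directions at \(\mu_0\) are attached to \(\Inv\).
One is the space \(E\) of vectors fixed by the derivatives of all the \((\phi_i)_*\).
The other is the tangent cone
\[
\Cone=\bigl\{v:\ \dw\bigl((\exp tv)_*\mu_0,\ \Inv\bigr)=o(t)\text{ as }t\searrow0\bigr\}\ \subseteq\ E .
\]
A vector of \(E\) solves the linearised invariance equations, and it lies in \(\Cone\) when it comes from true solutions.

The earlier work is about \(E\).
Kloeckner \cite{Klo} showed that it is infinite dimensional for one expanding map of the circle, and for the pair \(\times2,\times3\) of Furstenberg's conjecture \cite{Fur}.
Finamore, Gomes and Rodrigues \cite[Theorem 4.1]{FGR} proved the same for two commuting expanding endomorphisms of \(\T^d\) with coprime determinants.
In both papers the outcome is a family of measures \(F(a)\), indexed by a ball, which is invariant up to an error \(o(|a|)\).
Question 5.1 of \cite{FGR} asks whether \(E\) is infinite dimensional for a general \(C^2\) expanding map, and whether it is non-zero for a general commuting pair.

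Our main result, Theorem~\ref{thm:main}, answers both parts affirmatively and removes the error term.
For any finite family of commuting \(C^2\) covering maps of a closed manifold, one of them expanding, the smaller set \(\Cone\) already contains an infinite-dimensional space of continuous vector fields.
Any independent \(v_1,\dots,v_n\) in that space are tangent to an embedded ball of measures \(F(a)\) with
\[
(\phi_i)_*F(a)=F(a),\qquad
\dw\Bigl(F(a),\ \bigl(\exp\textstyle\sum_l a_lv_l\bigr)_*\mu_0\Bigr)=o(|a|).
\]
No linearity, irreducibility or coprimality is assumed.
The family does have to be finite, since the maps \(\times n\), \(n\ge2\), share only a plane of fixed vectors \cite[Theorem 1.7]{Klo}.

One would then like to know whether \(\Cone=E\).
We prove this for a single expanding map of any manifold (Theorem~\ref{thm:single}), for commuting diagonalisable endomorphisms of \(\T^d\) (Theorem~\ref{thm:torus}), and for all commuting expanding maps of the circle (Corollary~\ref{cor:circle}).
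The second case includes \(\times2,\times3\) and every pair called admissible in \cite{FGR}.
In general the equality is false, by Example~\ref{exm:jordan}.
Nor can our balls be made Lipschitz in general: by Theorem~\ref{thm:curves}, for an admissible pair on \(\T^d\) with \(d\ge3\), every rectifiable curve in \(\Inv\) is constant.

None of this decides Furstenberg's conjecture, because the invariant measures we build on tori have atoms.
It shows instead that periodic orbits account for the whole failure of first-order rigidity for \(\times2,\times3\).

Two constructions are involved.
When the action has a factor of rank one we use equilibrium states.
Their dependence on the potential is classical, and it is examined from the Wasserstein viewpoint in \cite[\S6]{GKLM}.
Otherwise we put invariant densities on the points of order dividing \(q\) in a torus.
Approximating invariant distributions by \emph{signed} combinations of periodic measures, after separating dual orbits by congruences, goes back to Veech \cite{Vee} and to Katok and Katok \cite{KK}.
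Here the measures must be positive, and the mesh \(1/q\) must be negligible beside the size of the perturbation.
Both requirements are met by moduli for which the acting group has only \(q^{o(1)}\) elements, in the spirit of the small values of Carmichael's function \cite{EPS}.
That the two constructions cover all cases rests on the Shub--Gromov classification and on the higher-rank argument of Katok and Spatzier \cite{KS}, carried to nilmanifolds in \cite{GS,SY}.

\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:directions} gives a criterion for tangency and turns subspaces of \(\Cone\) into embedded balls.
Section~\ref{sec:equilibrium} treats equilibrium states and Section~\ref{sec:torus} treats tori.
Section~\ref{sec:general} combines them to prove Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists what remains open.
An arithmetic lemma and a correlation estimate are proved in the appendices.

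\section{Directions at an invariant measure}\label{sec:directions}

Throughout, \(M\) is a closed connected Riemannian manifold of dimension \(d\ge1\), and \(\mu_0=\rho\vol\) is a probability with \(\rho\in C^1(M)\) positive.
We write \(\nu(g)\) for \(\int g\,d\nu\) and \(\norm{\cdot}_2\) for the norm of \(L^2(\mu_0)\).
The letters \(c,C\) denote positive constants that may change.
We use freely that \(\dw^2\) is jointly convex under mixtures.

\subsection{A criterion for tangency}

Let \(\Hs\) be the Hilbert space of real distributions \(\xi\) with \(\xi(1)=0\) and
\[
\norm{\xi}\coloneqq\sup\{|\xi(g)|:\ g\in C^\infty(M),\ \norm{\nabla g}_2\le1\}<\infty .
\]
It is the dual of the Sobolev space \(H^1(M)\) modulo constants.
The formula \(\iota(v)(g)=\int\langle\nabla g,v\rangle\,d\mu_0\) defines an isometry from the tangent space \(\overline{\nabla C^\infty(M)}\subset L^2(\mu_0;TM)\) onto \(\Hs\).
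We identify the two spaces, and put \(\Exp\xi\coloneqq(\exp v)_*\mu_0\) for \(\xi=\iota(v)\).

Three elementary facts will be needed.
The first is a case of Peyre's inequality \cite{Pey}: for \(\mu,\nu\in\Prob(M)\),
\begin{equation}\label{eq:peyre}
\mu\ge\tfrac12\mu_0\quad\Longrightarrow\quad\dw(\mu,\nu)\le2\sqrt2\,\norm{\mu-\nu}.
\end{equation}
Indeed, if \(\nu-\mu=\iota(v)\), then \((1-s)\mu+s\nu\ge\frac{1-s}2\mu_0\) solves the continuity equation with momentum \(v\mu_0\), so its speed is at most \(\sqrt{2/(1-s)}\,\norm v_2\).

Secondly, if \(t_j\searrow0\), \(\xi_j\to\xi\) in \(\Hs\) and \(\zeta\in\Hs\), then
\begin{equation}\label{eq:coupling}
\limsup_j\ t_j^{-1}\dw(\Exp t_j\xi_j,\Exp t_j\zeta)\le\norm{\xi-\zeta}.
\end{equation}
To see this, let \(v_j,v,u\) be the corresponding fields and couple by the two exponential maps.
The functions \(t_j^{-1}d(\exp t_jv_j,\exp t_ju)\) are bounded by \(|v_j|+|u|\) and tend to \(|v-u|\) in measure, hence in \(L^2\).

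Thirdly, call \(\zeta\) \emph{regular} if it is the gradient \(u\) of a smooth function.
By change of variables, \(\Exp t\zeta\) then has density \(\rho-t\Div(\rho u)+o(t)\), uniformly on \(M\); see \cite[Proposition 3.13]{FGR}.
Hence, for small \(t\),
\begin{equation}\label{eq:regular}
\Exp t\zeta\ge\tfrac12\mu_0,\qquad\norm{\Exp t\zeta-\mu_0-t\zeta}=o(t).
\end{equation}

\begin{lem}[Tangency criterion]\label{lem:criterion}
Let \(t_j\searrow0\), let \(\xi_j\to\xi\) in \(\Hs\) and let \(\nu_j\in\Prob(M)\).
The following are equivalent:
\begin{enumerate}
\item \(\dw(\nu_j,\Exp t_j\xi_j)=o(t_j)\);
\item there are \(\tilde\nu_j\in\Prob(M)\) with \(\dw(\nu_j,\tilde\nu_j)+\norm{\tilde\nu_j-\mu_0-t_j\xi}=o(t_j)\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(\zeta\) be regular.
If (i) holds, then by \eqref{eq:coupling} and \eqref{eq:regular} the choice \(\tilde\nu_j=\Exp t_j\zeta\) makes the sum in (ii) at most \(2t_j\norm{\xi-\zeta}+o(t_j)\).
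Regular vectors are dense, so a diagonal choice of \(\zeta\) gives (ii).
If (ii) holds, then \eqref{eq:peyre} and \eqref{eq:regular} give \(\dw(\tilde\nu_j,\Exp t_j\zeta)\le2\sqrt2\,t_j\norm{\xi-\zeta}+o(t_j)\).
Apply \eqref{eq:coupling} and let \(\zeta\to\xi\).
\end{proof}

When these conditions hold we say that \((\nu_j)\) has \emph{direction} \(\xi\) at the scale \((t_j)\).
Condition (ii) shows that
\begin{equation}\label{eq:test}
\nu_j(g)=\mu_0(g)+t_j\xi(g)+o(t_j),\qquad g\in C^\infty(M),
\end{equation}
so the direction is unique.
It also shows that directions are compatible with convex combinations.

If \(\phi\) is Lipschitz and preserves \(\mu_0\), then \(\phi_*\) is Lipschitz for \(\dw\) and bounded on \(\Hs\).
By (ii) again, \((\phi_*\nu_j)\) has direction \(\phi_*\xi\).
Thus the derivative of the pushforward at \(\mu_0\) is \(\xi\mapsto\phi_*\xi\).
For \(C^2\) covering maps this is \cite[Theorem 3.19 and Proposition 3.22]{FGR}.

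\subsection{The tangent cone}

Given Lipschitz maps \(\phi_1,\dots,\phi_r\) preserving \(\mu_0\), let \(\Inv\) be the set of their common invariant probabilities, and set
\begin{align*}
E&\coloneqq\{\xi\in\Hs:\ (\phi_i)_*\xi=\xi\text{ for all }i\},\\
\Cone&\coloneqq\{\xi\in\Hs:\ \dw(\Exp t\xi,\Inv)=o(t)\text{ as }t\searrow0\}.
\end{align*}
We denote by \(\mathcal B^n_\eta\) the open ball of radius \(\eta\) in \(\R^n\).

\begin{prp}[From directions to embedded balls]\label{prp:balls}
The set \(\Cone\) is a closed convex cone contained in \(E\).
Suppose that \(\xi_1,\dots,\xi_n\) are linearly independent and that \(\pm\xi_l\in\Cone\) for all \(l\).
\begin{enumerate}
\item There are \(\eta>0\) and a topological embedding \(F:\mathcal B^n_\eta\to\Inv\) with \(F(0)=\mu_0\) and
\begin{equation}\label{eq:tangent}
\dw\bigl(F(a),\Exp\textstyle\sum_l a_l\xi_l\bigr)=o(|a|).
\end{equation}
\item Let \(\omega:(0,\infty)\to(0,\infty)\) be non-decreasing.
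There is an embedding \(F'\) of such a ball in \(\Prob(M)\), with \(F'(0)=\mu_0\) and satisfying \eqref{eq:tangent}, such that every \(F'(a)\) is absolutely continuous and \(\dw((\phi_i)_*F'(a),F'(a))\le\omega(|a|)\) for all \(i\) and \(a\ne0\).
\end{enumerate}
\end{prp}

\begin{proof}
The cone \(\Cone\) is closed by \eqref{eq:coupling}, and convex because \(\Inv\) is.
A sequence in \(\Inv\) with direction \(\xi\) also has direction \((\phi_i)_*\xi\), so \(\Cone\subset E\).

\smallskip\noindent Item (i).
At each node \(s=\pm2^{-j}\) choose \(\nu_l(s)\in\Inv\) so that \(\dw(\nu_l(s),\Exp s\xi_l)=o(|s|)\).
Interpolate affinely between consecutive nodes and put \(\nu_l(0)=\mu_0\).
Then
\[
F(a)\coloneqq\frac1n\sum_{l=1}^n\nu_l(na_l)
\]
is continuous with values in \(\Inv\).
Lemma~\ref{lem:criterion} attaches a measure \(\tilde\nu_l(s)\) to each node.
The same convex combination \(\tilde F(a)\) of these measures satisfies
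\[
\dw(F(a),\tilde F(a))+\norm{\tilde F(a)-\mu_0-\textstyle\sum_la_l\xi_l}=o(|a|).
\]
Applying the lemma along sequences \(a\to0\) for which \(a/|a|\) converges gives \eqref{eq:tangent}.

Choose smooth \(g_1,\dots,g_n\) with \(\xi_l(g_k)=\delta_{lk}\), and put \(G(\nu)=(\nu(g_k)-\mu_0(g_k))_k\in\R^n\).
By \eqref{eq:test}, the slopes of the piecewise affine map \(s\mapsto G(\nu_l(s))-s\,(\delta_{lk})_k\) tend to zero as \(s\to0\).
Hence \(G\circ F-\Id\) is \(\frac12\)-Lipschitz on a small ball.
As \(G\) is Lipschitz for \(\dw\), we get \(|a-a'|\le C\dw(F(a),F(a'))\) on that ball, and \(F\) is an embedding.

\smallskip\noindent Item (ii).
Let \(L=1+\max_i\Lip(\phi_i)\).
At each node replace \(\nu_l(s)\) by an absolutely continuous probability within distance \(\min\{s^2,\omega(|s|/2n)/L\}\) of it, and repeat the construction.
Only nodes with \(|s|\le2n|a|\) enter \(F(a)\), so \(\dw(F'(a),F(a))\le\omega(|a|)/L\).
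The claim follows since \(F(a)\) is invariant.
\end{proof}

The next lemma converts estimates against smooth functions into estimates on vector fields.

\begin{lem}\label{lem:interpolation}
Let \(\xi=f\mu_0\) with \(\mu_0(f)=0\) and \(\norm f_2\le1\), and suppose that \(|\xi(g)|\le\epsilon\norm g_{C^1}\) for all smooth \(g\).
Then \(\norm\xi\le C\epsilon^c\).
If \(\norm f_\infty\le1\), then the field \(\iota^{-1}\xi\) is continuous and bounded by \(C\epsilon^c\).
The constants depend only on \(M\) and \(\rho\).
\end{lem}

\begin{proof}
We may assume \(\epsilon\le1\).
Let \(\norm{\nabla g}_2\le1\) and \(\int g\,d\vol=0\).
For \(R\ge1\), let \(g_R\) be the projection of \(g\) on the Laplace eigenvalues at most \(R^2\).
Then \(\norm{g-g_R}_2\le C/R\), and \(\norm{g_R}_{C^1}\le CR^{d+1}\) by Sobolev embedding.
Thus \(|\xi(g)|\le C(R^{-1}+\epsilon R^{d+1})\), and we take \(R=\epsilon^{-1/(d+2)}\).

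The field \(v=\iota^{-1}\xi\) is a gradient with \(\Div(\rho v)=-\rho f\).
If \(\norm f_\infty\le1\), elliptic regularity gives \(\norm v_{C^{1/2}}\le C\), whence \(\norm v_\infty\le C\norm v_2^{1/(d+1)}\).
\end{proof}

\section{Equilibrium states}\label{sec:equilibrium}

In this section \(\phi=\phi_1\) is a \(C^2\) expanding map and \(J=\log|\det D\phi|\).
Its unique absolutely continuous invariant probability \(\mu_0\) has a positive \(C^1\) density \cite{Krz}.
By uniqueness, \(\mu_0\) is preserved by every \(C^1\) covering map commuting with \(\phi\).
Let \(\Lt\) be the adjoint of \(g\mapsto g\circ\phi\) in \(L^2(\mu_0)\).

We recall the facts we need from the thermodynamic formalism \cite{Bal,PU}.
Each H\"older potential has a unique equilibrium state, that of \(-J\) being \(\mu_0\).
A H\"older function of zero mean and zero asymptotic variance is a H\"older coboundary.
If \(w\in C^\theta\), \(0<\theta<1\), and \(s\) is small, then \(\Lt(e^{sw}\,\cdot)\) has on \(C^\theta\) a simple leading eigenvalue \(\lambda_s\) and a positive eigenfunction \(h_s\) with \(\mu_0(h_s)=1\), both analytic in \(s\).
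Put
\[
w_s=sw+\log h_s-\log h_s\circ\phi-\log\lambda_s,\qquad\Lt_s=\Lt(e^{w_s}\,\cdot).
\]
Then \(\Lt_s1=1\), \(\Lt_0=\Lt\), and the equilibrium state \(\mu_s\) of \(-J+sw\) satisfies
\begin{equation}\label{eq:gap}
\norm{\Lt_s^ng-\mu_s(g)}_{C^\theta}\le C\tau^n\norm g_{C^\theta},
\end{equation}
with \(\tau<1\) and \(C\) independent of small \(s\).

By \eqref{eq:gap} at \(s=0\) and Lemma~\ref{lem:interpolation}, after increasing \(\tau<1\),
\begin{equation}\label{eq:decay}
\norm{(w\circ\phi^j)\mu_0}\le C\tau^j\norm w_2\qquad\text{for all }w\in L^2(\mu_0)\text{ with }\mu_0(w)=0 .
\end{equation}
For a H\"older function \(f\), let \(\bar f=f-\mu_0(f)\) and \(u=\sum_{j\ge1}\Lt^j\bar f\), and define
\[
w_f\coloneqq\bar f+u-u\circ\phi,\qquad\xi_f\coloneqq\sum_{j\ge0}(w_f\circ\phi^j)\,\mu_0\in\Hs .
\]
Both depend linearly on \(f\).
We have \(\Lt w_f=0\), and \(w_f=f\) if \(\Lt f=0\).

\begin{prp}\label{prp:gibbs}
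Let \(f\) be H\"older.
\begin{enumerate}
\item The vector field \(\xi_f\) is continuous. If it vanishes, then \(f\) is cohomologous to a constant.
\item Let \(\phi_2,\dots,\phi_r\) be \(C^2\) covering maps commuting with \(\phi\), and suppose that
\begin{equation}\label{eq:cocycle}
\nu(f\circ\phi_i)=\nu(f)\quad\text{for all }i\text{ and all }\phi\text{-invariant }\nu\in\Prob(M).
\end{equation}
Then \(\pm\xi_f\in\Cone\).
\end{enumerate}
\end{prp}

\begin{proof}
Write \(w=w_f\in C^\theta\).

\smallskip\noindent Item (i).
By Lemma~\ref{lem:interpolation} the series of vector fields converges uniformly.
By \eqref{eq:gap}, the expression \(\xi_f(g)=\sum_j\mu_0(w\,\Lt^jg)\) is continuous for the \(C^{\theta/2}\) norm, in which \(w\) is a limit of smooth functions.
Its value at \(g=w\) is \(\norm w_2^2\).
So \(\xi_f=0\) forces \(w=0\).

\smallskip\noindent Item (ii).
The measure \(\mu_s\) is also the equilibrium state of \(-J+sf\).
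By the chain rule \(J\circ\phi_i-J\) is a coboundary, so \(J\) satisfies \eqref{eq:cocycle}.
The measure \((\phi_i)_*\mu_s\) is \(\phi\)-invariant, and it has the same entropy as \(\mu_s\) because \(\phi_i\) is finite-to-one.
It is therefore an equilibrium state of \(-J+sf\), and \(\mu_s\in\Inv\) by uniqueness.

Since \(\Lt w=0\), first-order perturbation theory gives \(\lambda_s=1+O(s^2)\) and \(h_s=1+O(s^2)\).
Thus \(w_s=sw+O(s^2)\) uniformly.
For \(s>0\) let \(n=\lceil\kappa\log(1/s)\rceil\), where \(\kappa\) is a large constant, and put
\[
\tilde\mu_s\coloneqq(\Lt_s^n)^*\mu_0
=\exp\Bigl(\sum_{j<n}w_s\circ\phi^j\Bigr)\mu_0
=\Bigl(1+s\sum_{j<n}w\circ\phi^j+O(n^2s^2)\Bigr)\mu_0 .
\]
This is a probability, and \(\norm{\tilde\mu_s-\mu_0-s\xi_f}=o(s)\).
By \eqref{eq:gap} and Kantorovich duality,
\[
\dw(\mu_s,\tilde\mu_s)^2\le\operatorname{diam}(M)\,\mathbf w_1(\mu_s,\tilde\mu_s)\le C\tau^n=o(s^2).
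\]
Lemma~\ref{lem:criterion} gives \(\xi_f\in\Cone\), and the same applies to \(-f\).
\end{proof}

\begin{thm}[The tangent cone of a single map]\label{thm:single}
For one \(C^2\) expanding map of a closed manifold, \(\Cone=E\).
\end{thm}

\begin{proof}
Condition \eqref{eq:cocycle} is automatic, so \(\Cone\) contains the closure of the space of all \(\xi_f\).
By the Hahn--Banach theorem it suffices to show that a function \(g\in H^1(M)\) annihilated by every \(\xi_f\) is annihilated by \(E\).
We may assume \(\mu_0(g)=0\).

The estimate dual to \eqref{eq:decay} is \(\norm{\Lt^jg}_2\le C\tau^j\norm{\nabla g}_2\).
The operator \(\Lt^n\) is an average over the inverse branches of \(\phi^n\), with positive \(C^1\) weights.
Fix \(n\) so large that these branches contract by \(\frac12\).
Differentiating gives \(|\nabla\Lt^nh|\le\frac12\Lt^n|\nabla h|+C\Lt^n|h|\), and so
\[
\norm{\nabla\Lt^{j+n}g}_2\le\tfrac12\norm{\nabla\Lt^jg}_2+C\norm{\Lt^jg}_2 .
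\]
Consequently \(u=\sum_{j\ge0}\Lt^jg\) converges in \(H^1(M)\).

For H\"older \(f\), the function \(w=f-(\Lt f)\circ\phi\) lies in \(\ker\Lt\), so
\[
0=\xi_w(g)=\mu_0(wu)=\mu_0\bigl(f\cdot(u-(\Lt u)\circ\phi)\bigr).
\]
Hence \(u=(\Lt u)\circ\phi\) and \(g=u-\Lt u=(\Lt u)\circ\phi-\Lt u\).
Since \(\Lt u\in H^1(M)\), every \(\xi\in E\) vanishes on \(g\).
\end{proof}

\section{Linear endomorphisms of \texorpdfstring{\(\T^d\)}{Td}}\label{sec:torus}

We now take \(M=\T^d\), with Haar measure \(\mu_0=\Leb\), and \(\phi_i(x)=A_ix\).
The main result of the section needs no expansion.

\begin{thm}[The tangent cone on the torus]\label{thm:torus}
Let \(A_1,\dots,A_r\in\mathrm M_d(\Z)\) be commuting non-singular matrices, diagonalisable over \(\C\).
Then \(E\) is infinite dimensional and \(\Cone=E\).
\end{thm}

\subsection{Invariant densities on finite subgroups}

In this subsection the matrices are as in the theorem.
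Let \(\Gamma_+\) be the monoid and \(\Gamma\subset\mathrm{GL}_d(\Q)\) the group generated by the \(A_i^\top\).
A \emph{class} is a set \(\Gamma k\cap\Z^d\) with \(k\in\Z^d\setminus\{0\}\).
We write \(e_k(x)=e^{2\pi i\langle k,x\rangle}\), and \(|k|\) for the maximum norm.

If \(q\) is prime to \(\Delta=\prod_i|\det A_i|\), then the image of \(\Gamma_+\) in \(\mathrm{GL}_d(\Z/q\Z)\) is a finite group.
The following lemma, proved in Appendix~\ref{sec:moduli}, provides moduli for which this group is very small and still separates the classes.

\begin{lem}[Moduli with small orbits]\label{lem:moduli}
There are positive integers \(q_1\mid q_2\mid\cdots\), prime to \(\Delta\), and \(c_0>0\) such that:
\begin{enumerate}
\item \(q_n\ge2e^{c_0n}\) for all large \(n\);
\item the order \(L_n\) of \(\Gamma_+\) modulo \(q_n\) is \(e^{o(n)}\);
\item \(\bigcap_n(\Gamma_+k+q_n\Z^d)=\Gamma k\cap\Z^d\) for every \(k\in\Z^d\setminus\{0\}\).
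\end{enumerate}
\end{lem}

We state the construction in a form that Section~\ref{sec:general} can reuse.
For Theorem~\ref{thm:torus}, the map \(\Phi\) below is the identity.

\begin{prp}\label{prp:periodic}
Every class \(O\) satisfies \(\sum_{k\in O}|k|^{-\epsilon}<\infty\) for all \(\epsilon>0\).

Let \((M,\mu_0)\) and \(\Inv\) be as in Section~\ref{sec:directions}, with \(M\) of any dimension.
Let \(\Phi\) be a linear map from signed measures on \(\T^d\) to signed measures on \(M\).
Assume that it sends probabilities to probabilities, \(\Leb\) to \(\mu_0\), and common invariant probabilities of the \(A_i\) into \(\Inv\).
Assume also that, for some \(\epsilon>0\), all probabilities \(\nu,\nu'\), all \(z\in\C\) and all \(k\ne0\),
\begin{equation}\label{eq:Phi}
\dw(\Phi\nu,\Phi\nu')\le C\,\dw(\nu,\nu')^\epsilon,\qquad
\norm{\Phi(\re(ze_k)\Leb)}\le C|z|\,|k|^{-\epsilon}.
\end{equation}
Then, for every class \(O\) and every \(z\in\C\),
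\[
\xi_{O,z}\coloneqq\sum_{k\in O}\Phi(\re(ze_k)\Leb)\ \in\ \Cone .
\]
\end{prp}

\begin{proof}
Fix \(k_0\in O\), and put \(O_n=\Gamma_+k_0+q_n\Z^d\) and \(R_n=e^{c_0n}\).
The sets \(O_n\) decrease to \(O\), and \(0\notin O_n\) for large \(n\).
For large \(j\), distinct vectors of norm less than \(R_j\) are incongruent modulo \(q_j\), so at most \(L_j\) of them lie in \(O_j\).
Hence, for large \(j_0\), all \(n>j_0\) and any \(\epsilon>0\),
\begin{equation}\label{eq:tail}
\sum_{\substack{k\in O_n\\R_{j_0}\le|k|<R_n}}|k|^{-\epsilon}\ \le\ \sum_{j>j_0}L_jR_{j-1}^{-\epsilon}.
\end{equation}
The right-hand side is the tail of a convergent series.
This proves the first assertion.

For small \(t>0\) let \(n=\lceil\kappa\log(1/t)\rceil\), where \(\kappa>2/(c_0\epsilon)\) is fixed.
Let \(\Leb_n\) be the uniform probability on \(H_n=q_n^{-1}\Z^d/\Z^d\), and put
\[
f_n\coloneqq\sum_{k\in O_n/q_n\Z^d}\re(ze_k)\big|_{H_n},\qquad\nu_t\coloneqq(1+tf_n)\,\Leb_n .
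\]
The function \(f_n\) has mean zero, and \(t|f_n|\le t|z|L_n=t^{1-o(1)}|z|\).
So \(\nu_t\) is a probability for small \(t\).
It is invariant, since \(A_i\) permutes \(H_n\) and \(A_i^\top\) permutes \(O_n/q_n\Z^d\).

Let \(K\) be the product Fej\'er kernel of order \(R=\lfloor R_n\rfloor\).
It is a probability density with \(\widehat K(k)=\prod_l(1-|k_l|/R)_+\) and second moment \(O(1/R)\).
For \(\tilde\nu_t=\nu_t*K\) we therefore have
\[
\dw(\Phi\nu_t,\Phi\tilde\nu_t)\le CR^{-\epsilon/2}=o(t).
\]
The Fourier series of \(e_k\Leb_n\) is the sum of the characters congruent to \(k\) modulo \(q_n\).
Since \(R\le q_n\), it follows that
\[
\Phi\tilde\nu_t=\mu_0+t\sum_{k\in O_n}\widehat K(k)\,\Phi(\re(ze_k)\Leb).
\]
As \(t\to0\), the coefficients \(\widehat K\mathbf 1_{O_n}\) tend pointwise to \(\mathbf 1_O\).
By \eqref{eq:Phi} and \eqref{eq:tail} the tails of the last sum are uniformly small in \(\Hs\), so it converges to \(\xi_{O,z}\).
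Lemma~\ref{lem:criterion} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
The norm \(\norm\xi^2\) is comparable to \(\sum_{k\ne0}|\hat\xi(k)|^2|k|^{-2}\), and \((\phi_i)_*\xi\) has Fourier coefficients \(\hat\xi(A_i^\top k)\).
Two integer vectors lie in the same class exactly when their \(\Gamma_+\)-orbits meet.
Thus \(E\) consists of the \(\xi\in\Hs\) with \(\hat\xi\) constant on each class.

Take \(\Phi=\Id\).
Every \(\xi\in E\) is then a limit of finite sums of vectors \(\xi_{O,z}\), and these lie in the closed convex cone \(\Cone\).
There are infinitely many classes, because \(\sum|k|^{-1}\) converges on each of them and diverges on \(\Z^d\setminus\{0\}\).
The vectors \(\xi_{O,1}\) attached to distinct pairs \(\pm O\) are non-zero and orthogonal.
\end{proof}

\subsection{Two obstructions}

Diagonalisability cannot be dropped from Theorem~\ref{thm:torus}, even for expanding matrices.

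\begin{exm}[A fixed direction which is not tangent]\label{exm:jordan}
On \(\T^2\) let \(A_1=2\Id\) and \(A_2=2U\), where \(U(x,y)=(x+y,y)\).
Any \(\nu\in\Inv\) is \(U\)-invariant, so \(\hat\nu(2,l)=\hat\nu(2,l+2n)\) for all \(n\).
Averaging over \(n\) gives
\[
\hat\nu(2,l)=\int_{\{2y=0\}}e^{-2\pi i(2x+ly)}\,d\nu .
\]
Invariance under \(A_1\) gives \(\nu\{2y=0\}=\nu\{y=0\}\), so the integral does not depend on \(l\).
By \eqref{eq:test}, every \(\xi\in\Cone\) satisfies \(\hat\xi(2,0)=\hat\xi(2,1)\).

On the other hand, the class of \((1,0)\) is \(O=\{2^a(1,n):a\ge0,\ n\in\Z\}\), and \(\sum_{k\in O}|k|^{-2}<\infty\).
Hence \(\hat\xi=\mathbf 1_{O\cup(-O)}\) defines an element of \(E\) with \(\hat\xi(2,0)=1\) and \(\hat\xi(2,1)=0\).
Therefore \(\Cone\ne E\).
\end{exm}

The second obstruction concerns the regularity of the embedded balls.
As in \cite[Appendix B]{FGR}, call a pair \((A,B)\) of commuting expanding integer matrices \emph{admissible} if the determinants are coprime and every positive power of \(B\) has irreducible characteristic polynomial over \(\Q\).
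Such pairs exist in every dimension \cite[Lemma B.4]{FGR}.
They are diagonalisable, since \(B\) has simple eigenvalues.
For them Host's theorem \cite[Theorem 3]{Host} states that \(\Leb\) is the only common invariant probability almost all of whose \(A\)-ergodic components have positive entropy.

\begin{thm}[Absence of rectifiable curves]\label{thm:curves}
For an admissible pair on \(\T^d\) with \(d\ge3\), every \(\dw\)-rectifiable curve in \(\Inv\) is constant.
\end{thm}

\begin{proof}
Let \(Z\) be the Borel set of points that are generic, under \(A\), for a measure of zero entropy.
Its topological entropy in Bowen's sense is zero \cite[Theorem 2]{Bow}.
Bowen balls of the expanding map \(A\) shrink exponentially, so \(Z\) has Hausdorff dimension zero.
The map \(B\) is finite-to-one and commutes with \(A\), so it sends \(A\)-ergodic measures to \(A\)-ergodic measures of the same entropy.
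For \(\nu\in\Inv\), the restriction \(\nu|_{Z^c}\) is therefore invariant under both maps.
By Host's theorem it equals \(s\Leb\) for some \(s\in[0,1]\).

After reparametrisation, it suffices to show that a Lipschitz curve \((\nu_t)_{t\in[0,1]}\) in \(\Inv\) has \(\nu_0=\nu_1\).
By the superposition principle \cite{Lis}, \(\nu_t\) is the law of \(\gamma(t)\) for a random absolutely continuous path \(\gamma\) with \(\mathbb E\int_0^1|\dot\gamma|^2<\infty\).
Since \(Z\) has zero length, the area formula gives \(\dot\gamma=0\) almost everywhere on \(\gamma^{-1}(Z)\).
So, for smooth \(g\), the Cauchy--Schwarz inequality and \(\nu_t|_{Z^c}\le\Leb\) give
\[
|\nu_1(g)-\nu_0(g)|\le\mathbb E\int_0^1\bigl(\mathbf 1_{Z^c}|\nabla g|\bigr)(\gamma(t))\,|\dot\gamma(t)|\,dt\le C\norm{\nabla g}_2 .
\]
By mollification this extends to Lipschitz \(g\).

Let \(K\subset Z\) be compact.
As \(d\ge3\), we can cover \(K\) by finitely many balls centred on \(K\) whose radii \(r_l\) make \(\sum_lr_l^{d-2}\) arbitrarily small.
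Let \(g\) be the maximum of cut-off functions equal to \(1\) on these balls and supported in their doubles.
Then \(\norm{\nabla g}_2^2\le C\sum_lr_l^{d-2}\), and \(g\to\mathbf 1_K\) boundedly as the sum tends to zero.
Hence \(\nu_0(K)=\nu_1(K)\).
The two probabilities thus agree on \(Z\), and both are multiples of \(\Leb\) outside it, so they are equal.
\end{proof}

The theorem fails for \(d=1\).
There \(\delta_0-\Leb\in\Hs\), and by \eqref{eq:peyre} the curve \((1-t)\Leb+t\delta_0\) is Lipschitz on \([0,\frac12]\).

\section{Commuting expanding maps}\label{sec:general}

We come to the main result.

\begin{thm}[Exactly invariant deformations]\label{thm:main}
Let \(\phi_1,\dots,\phi_r\) be commuting \(C^2\) covering maps of a closed connected manifold \(M\).
Suppose that \(\phi_1\) is expanding, and let \(\mu_0\) be its absolutely continuous invariant probability.
Then \(\Cone\), and hence \(E\), contains an infinite-dimensional linear space \(V\) of continuous vector fields.

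For any linearly independent \(v_1,\dots,v_n\in V\) there is a topological embedding \(F:\mathcal B^n_\eta\to\Prob(M)\) with \(F(0)=\mu_0\) such that
\[
(\phi_i)_*F(a)=F(a)\ \text{ for all }i,a,\qquad
\dw\Bigl(F(a),\bigl(\exp\textstyle\sum_la_lv_l\bigr)_*\mu_0\Bigr)=o(|a|).
\]
Alternatively, all the \(F(a)\) can be taken absolutely continuous, at the cost of an invariance defect which tends to zero with \(|a|\) as fast as one wishes.
\end{thm}

By Proposition~\ref{prp:balls}, only the existence of \(V\) has to be proved.
For \(b\in\N^r\), where \(\N\) includes \(0\), we write \(\phi^b=\phi_1^{b_1}\circ\dots\circ\phi_r^{b_r}\).

\subsection{The algebraic model}

The theorem of Shub and Gromov \cite{Shub,Gro} (see also \cite{Dek} and \cite[\S2.1]{SY}) identifies \(M\), by a bi-H\"older homeomorphism, with a quotient \(\Pi\backslash N\) on which \(\phi_1\) is affine.
Here \(N\) is a simply connected nilpotent Lie group with a left-invariant metric, and \(\Pi\) is a group of affine isometries acting freely.
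The left translations in \(\Pi\) form a lattice \(\Lambda\subset N\), normal and of finite index in \(\Pi\).
The map \(\phi_1\) lifts to an affine map \(\tilde\phi\) of \(N\) with expanding linear part.

Let \(X=\Lambda\backslash N\), with Haar probability \(\Leb_X\), and let \(p:X\to M\) be the resulting finite regular covering.
It is locally bi-H\"older.
The next lemma is essentially contained in \cite[\S2.2]{SY}; we prove it in the form we need.

\begin{lem}\label{lem:model}
Each \(\phi^b\) lifts to \(X\).
All its lifts are affine, and they map the fibres of \(p\) bijectively onto fibres.
Moreover, for a suitable choice of origin \(o\in p^{-1}(\Fix\phi_1)\) and some \(m\ge1\), the maps \(\phi_i^m\) have lifts \(\alpha_i\) induced by commuting automorphisms of \(N\), with \(\alpha_1\) expanding.
\end{lem}

\begin{proof}
Let \(\psi\) be a lift of \(\phi^b\) to a homeomorphism of \(N\).
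Then \(\psi\gamma=\vartheta(\gamma)\psi\) for \(\gamma\in\Pi\), where \(\vartheta\) is an injective endomorphism of \(\Pi\) whose image has finite index.
By Mal'cev's theorem, the restriction of \(\vartheta\) to the lattice \(\Lambda\cap\vartheta^{-1}\Lambda\) extends to an automorphism \(\beta\) of \(N\).
The distance from \(\psi(x)\) to \(\beta(x)\) is periodic under that lattice, hence bounded.

Commutation gives \(\psi\tilde\phi=\gamma\tilde\phi\psi\) for some \(\gamma\in\Pi\), and so \(\psi=(\gamma\tilde\phi)^{-n}\psi\tilde\phi^n\).
The map \((\gamma\tilde\phi)^n\) lifts \(\phi_1^n\), so it differs from \(\tilde\phi^n\) by an isometry, and the Lipschitz constant of its inverse tends to zero.
Therefore \(\psi\) is the uniform limit of the affine maps \((\gamma\tilde\phi)^{-n}\beta\tilde\phi^n\), and is affine.
The left translations are normal in the affine group, so \(\vartheta^{-1}\Lambda=\Lambda\).
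Thus \(\psi\) descends to \(X\), and \(\vartheta\) induces a bijection of the finite group \(\Pi/\Lambda\).
This gives the assertion on fibres.

The set \(\Fix\phi_1\) is finite and non-empty, and each \(\phi_i\) maps it into itself.
Each \(\phi_i\) permutes its eventual image under \(\phi_1\circ\dots\circ\phi_r\), so some point of it is fixed by all the \(\phi_i^m\), for a suitable \(m\).
Conjugate by a left translation so that the identity of \(N\) lies over this point.
The lifts of the \(\phi_i^m\) fixing the identity are automorphisms, and they commute by uniqueness of lifts.
\end{proof}

Let \(\pi:X\to\T^{d'}=[N,N]\Lambda\backslash N\) be the maximal torus factor, and let \(A_i\) be the integer matrix induced on it by \(\alpha_i\).
A \emph{joint eigenvalue} is the tuple \((\lambda_1,\dots,\lambda_r)\) of eigenvalues of the \(A_i^\top\) at a common complex eigenvector.
Its \emph{rank} is that of the multiplicative group generated by its entries.
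The rank is at least one, because \(A_1\) is expanding.

\subsection{Factors of rank one}

\begin{prp}\label{prp:rankone}
If some joint eigenvalue has rank one, then Theorem~\ref{thm:main} holds.
\end{prp}

\begin{proof}
There are integers \(a\ge1\) and \(c_i\) with \(\lambda_i^a=\lambda_1^{c_i}\) for all \(i\).
The \(\lambda_i\) are non-zero algebraic integers and the norm of \(\lambda_1\) has modulus greater than one, so \(c_i\ge0\).
The rational matrices \((A_i^\top)^a-(A_1^\top)^{c_i}\) have a non-zero common kernel, which therefore contains some \(\ell\in\Z^{d'}\setminus\{0\}\).
The surjection \(\chi=\langle\ell,\pi(\cdot)\rangle:X\to\R/\Z\) satisfies \(\chi\circ\alpha_i^a=\chi\circ\alpha_1^{c_i}\).

For \(h\in C^\infty(\R/\Z)\) define H\"older functions on \(M\) by
\[
g_h(x)\coloneqq\sum_{x'\in p^{-1}(x)}h(\chi(x')),\qquad f_h\coloneqq\sum_{b\in\{0,\dots,ma-1\}^r}g_h\circ\phi^b .
\]
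The \(\alpha_i\) are bijective on fibres, so \(g_h\circ\phi_i^{ma}=g_h\circ\phi_1^{mc_i}\).
Hence
\[
f_h\circ\phi_i-f_h=\sum_{b:\,b_i=0}\bigl(g_h\circ\phi_1^{mc_i}-g_h\bigr)\circ\phi^b ,
\]
which has zero integral against every \(\phi_1\)-invariant measure.
By Proposition~\ref{prp:gibbs}, the \(\xi_{f_h}\) form a linear space \(V\subset\Cone\) of continuous fields.

Let \(\nu\) be the invariant probability on a periodic orbit of \(\phi_1\).
Then \(\nu(f_h)=\kappa_\nu(h)\), where \(\kappa_\nu\) is a finitely supported positive measure on \(\R/\Z\) charging each point of \(\chi(p^{-1}(\operatorname{supp}\nu))\).
Periodic points are dense, so the union of the supports of the \(\kappa_\nu\) is infinite.
The differences \(\kappa_\nu-\kappa_{\nu'}\) therefore span a space of infinite dimension.
If \(\xi_{f_h}=0\), then \(f_h\) is cohomologous to a constant, and \(h\) is annihilated by all these differences.
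So the kernel of \(h\mapsto\xi_{f_h}\) has infinite codimension, and \(\dim V=\infty\).
\end{proof}

\subsection{Actions of higher rank}

Assume now that every joint eigenvalue has rank at least two.
For each of them, the \(b\in\Q^r\) for which \(\prod_i\lambda_i^{b_i}\) is multiplicatively dependent on \(\lambda_1\) form a proper subspace.
Choose \(b\in\N^r\) outside these finitely many subspaces, and put \(\alpha=\alpha_1\) and \(\beta=\prod_i\alpha_i^{b_i}\).

The next estimate is a form of the exponential mixing theorem of Spatzier and Yang \cite{SY}.
A short proof is given in Appendix~\ref{sec:mixing}.

\begin{lem}\label{lem:mixing}
For every H\"older function \(u\) on \(X\) with \(\Leb_X(u)=0\) there are \(c,C>0\) such that, for all \(n,j,n',j'\ge0\),
\[
\Bigl|\int_X(u\circ\alpha^n\beta^j)\,(u\circ\alpha^{n'}\beta^{j'})\,d\Leb_X\Bigr|\le Ce^{-c(|n-n'|+|j-j'|)} .
\]
\end{lem}

\begin{lem}\label{lem:haar}
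Under the present assumption, \(\mu_0=p_*\Leb_X\).
\end{lem}

\begin{proof}
Let \(J_m=\log|\det D\phi_1^m|\) and \(u=J_m\circ p-\Leb_X(J_m\circ p)\).
For H\"older functions of zero mean on \(X\), the asymptotic covariance
\[
\sigma(u,u')=\sum_{n\ge0}\Leb_X(u\cdot u'\circ\alpha^n)+\sum_{n\ge1}\Leb_X(u\circ\alpha^n\cdot u')
\]
vanishes when \(u'\) is a H\"older coboundary for \(\alpha\).
By the chain rule on \(M\), the function \(u\circ\beta^j-u\) is such a coboundary.
Thus \(\sigma(u,u)=\sigma(u,u\circ\beta^j)\), which is \(O(e^{-cj})\) by Lemma~\ref{lem:mixing}.
So \(\sigma(u,u)=0\) and \(u\) is a coboundary.

Every \(\phi_1^m\)-invariant probability lifts to an \(\alpha\)-invariant one, so \(J_m\) has the same integral against all of them.
Its equilibrium state \(\mu_0\), for the potential \(-J_m\), is then the unique measure of maximal entropy of \(\phi_1^m\).
The measure \(p_*\Leb_X\) also has maximal entropy, since \(\Leb_X\) does and \(p\) is finite-to-one.
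\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prp:rankone} and Lemma~\ref{lem:haar} we may assume \(\mu_0=p_*\Leb_X\).
We transport periodic measures from a torus factor to \(M\).

\smallskip\noindent\emph{The transporting map.}
Let \(W\subset\Q^{d'}\) be a minimal non-zero subspace invariant under the \(A_i^\top\).
By Schur's lemma their restrictions to \(W\) generate a field, so they are diagonalisable over \(\C\).
Let \(Y\) be the quotient torus of \(\T^{d'}\) with character group \(W_\Z=W\cap\Z^{d'}\).
Since \(W_\Z\) is primitive, the fibres of \(X\to Y\) are the orbits of a connected normal subgroup \(N'\subset N\), and \(\alpha_i(N')=N'\).

Let \(\Leb_y\) be the \(N'\)-invariant probability on the fibre over \(y\in Y\).
By its uniqueness, \(\alpha_i\) sends \(\Leb_y\) to the measure on the image fibre.
Likewise \(\Leb_{y'}\) is the image of \(\Leb_y\) under a right translation moving points by at most \(Cd(y,y')\).
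Define
\[
\Phi(\nu)\coloneqq m^{-r}\sum_{b\in\{0,\dots,m-1\}^r}(\phi^b\circ p)_*\int_Y\Leb_y\,d\nu(y).
\]
This map sends the Haar measure \(\Leb\) of \(Y\) to \(\mu_0\).
If \(\nu\) is invariant, then \(p_*\int\Leb_y\,d\nu\) is invariant under all the \(\phi_i^m\), and so \(\Phi(\nu)\in\Inv\).

Let \(\theta<1\) be a H\"older exponent of \(p\).
Coupling the fibres by right translations gives \(\dw(\Phi\nu,\Phi\nu')\le C\dw(\nu,\nu')^\theta\).
It also shows that \(y\mapsto\Phi(\delta_y)(g)\) is \(\theta\theta'\)-H\"older when \(g\in C^{\theta'}(M)\), \(0<\theta'<1\).
The decay of the Fourier coefficients of this function gives
\begin{equation}\label{eq:holder}
|\Phi(\re(ze_k)\Leb)(g)|\le C|z|\,|k|^{-\theta\theta'}\norm g_{C^{\theta'}},\qquad k\in W_\Z\setminus\{0\}.
\end{equation}
As \(\Phi\) is positive, \(\Phi(\re(ze_k)\Leb)\) has density at most \(|z|\) in absolute value with respect to \(\mu_0\).
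Lemma~\ref{lem:interpolation} now gives \eqref{eq:Phi}, as well as a bound \(C|z||k|^{-\epsilon}\) for the supremum of the associated continuous field.
By Proposition~\ref{prp:periodic}, for every class \(O\subset W_\Z\) the field \(\xi_O\coloneqq\xi_{O,1}\) is continuous and \(\pm\xi_O\in\Cone\).
Let \(V\subset\Cone\) be the span of these fields.

\smallskip\noindent\emph{The dimension of \(V\).}
By \eqref{eq:holder}, each \(\xi_O\) is continuous for every H\"older norm.
A linear relation among the \(\xi_O\) therefore persists on H\"older test functions.
We test against
\[
g_\ell(x)\coloneqq\sum_{x'\in p^{-1}(x)}\cos2\pi\langle\ell,\pi(x')\rangle,\qquad\ell\in W_\Z\setminus\{0\}.
\]
Let \(\Psi\) be the finite list of all lifts to \(X\) of the \(\phi^b\), \(b\in\{0,\dots,m-1\}^r\).
Each \(\psi\in\Psi\) induces on \(\T^{d'}\) a map \(y\mapsto C_\psi y+y_\psi\), where \(y_\psi=\pi(\psi(o))\).
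The point \(\psi(o)\) lies in the finite set \(p^{-1}(\Fix\phi_1)\), which \(\alpha_1\) maps into itself.
So \(y_\psi\) is preperiodic for the expanding matrix \(A_1\), and is a torsion point.

Choose \(D\ge1\) with \(Dy_\psi=0\) for all \(\psi\in\Psi\).
For non-zero \(\ell\in DW_\Z\), orthogonality of characters gives
\[
\xi_O(g_\ell)=\frac1{2m^r}\sum_{\psi\in\Psi}\bigl(\mathbf 1_O(C_\psi^\top\ell)+\mathbf 1_O(-C_\psi^\top\ell)\bigr).
\]
For fixed \(\ell\) this vanishes for all but finitely many \(O\).
It is positive when \(\ell\in O\), because \(\Psi\) contains the identity.
Infinitely many classes meet \(DW_\Z\), since \(\sum|k|^{-1}\) converges on each class.
We can thus choose inductively classes \(O_n\) and vectors \(\ell_n\in O_n\cap DW_\Z\) with \(\xi_{O_n}(g_{\ell_j})=0\) for \(j<n\).
The matrix \((\xi_{O_n}(g_{\ell_j}))\) is triangular with positive diagonal, and \(\dim V=\infty\).
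\end{proof}

\begin{cor}\label{cor:circle}
If \(M\) is the circle in Theorem~\ref{thm:main}, then \(\Cone=E\).
\end{cor}

\begin{proof}
Let \(\xi\in E\).
It suffices to show, for some \(m'\), that \(\xi\) lies in the tangent cone of the family \((\phi_i^{m'})_i\).
Indeed, the average of the \(\phi^b_*\) over \(b\in\{0,\dots,m'-1\}^r\) sends the invariant measures of that family into \(\Inv\), and fixes \(\xi\).

Here \(p\) is a homeomorphism and \(\alpha_i\) is multiplication by \(\lambda_i\).
If the rank is one, then \(\phi_i^{ma}=\phi_1^{mc_i}\), and Theorem~\ref{thm:single} gives the claim with \(m'=ma\).
Otherwise \(p_*\Leb=\mu_0\) by Lemma~\ref{lem:haar}, so \(p\) is a \(C^1\) diffeomorphism.
It then preserves condition (ii) of Lemma~\ref{lem:criterion}, and Theorem~\ref{thm:torus} gives the claim with \(m'=m\).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} shows that commuting expanding maps are never rigid to first order, and that the deformations can be made through exactly invariant measures.
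We end with the limits of the argument.

\medskip
\noindent\textbf{The full tangent cone.}
In dimension at least two, we have not determined \(\Cone\) for nonlinear families or for matrices with Jordan blocks, when there are several maps.
The matrices of Example~\ref{exm:jordan} have equal determinants, so the following case is still open.

\begin{qst}
Is \(\Cone=E\) for every pair of commuting expanding integer matrices with coprime determinants?
\end{qst}

\medskip
\noindent\textbf{Lipschitz families.}
Section 5 of \cite{FGR} asks whether the nearly invariant family \(F_0(a)=\Exp\sum_la_l\xi_l\) on \(\T^d\) is bi-Lipschitz near the origin.
It is.
By \cite[Proposition 3.25]{FGR} and its proof, \(F_0\) is Lipschitz and \(G\circ F_0\) is a local \(C^1\) diffeomorphism, with \(G\) as in Proposition~\ref{prp:balls}.
Since \(G\) is Lipschitz for \(\dw\), the lower bound follows.
Theorem~\ref{thm:curves} shows that exact invariance and Lipschitz dependence are incompatible for admissible pairs when \(d\ge3\).
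We do not know what happens for \(d=2\), where a set of dimension zero may have positive capacity.

\medskip
\noindent\textbf{Atoms.}
Our families are either exactly invariant, or absolutely continuous with an arbitrarily small defect.
For \(\times2,\times3\), a non-trivial family that was both exactly invariant and atomless would disprove Furstenberg's conjecture.
We make no claim in that direction.

\appendix

\section{Moduli with small orbits}\label{sec:moduli}

We use three classical results.
By the prime ideal theorem, the primes \(p\le n\) that split completely in a Galois number field \(K\) satisfy \(\sum\log p\sim n/[K:\Q]\).
By Brun's sieve \cite{HR}, for fixed \(a\ge1\) there are \(O_a(n/\log^2n)\) primes \(\ell\le n\) with \(a\ell+1\) prime.
Finally, Chevalley's theorem \cite[Th\'eor\`eme 1]{Che} reads as follows.
Given a finitely generated subgroup \(G\subset K^\times\) and positive integers \(a,b\), there is a positive integer \(q\) prime to \(b\) such that every element of \(G\) congruent to \(1\) modulo \(q\) is an \(a\)-th power in \(G\).

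\begin{proof}[Proof of Lemma~\ref{lem:moduli}]
Let \(K\) be a Galois number field containing all the eigenvalues.
The minimal polynomials of the \(A_i\) are squarefree.
Let \(P_n\) be the product of the primes \(p\le n\) that split completely in \(K\) and divide neither \(\Delta\) nor the discriminants of those polynomials.
Modulo such a prime, each minimal polynomial splits with distinct non-zero roots, so \(A_i^{p-1}\equiv\Id\).
Let \(Q_n\) be the largest divisor of \(\lfloor\sqrt n\rfloor!\) prime to \(\Delta\), and put \(q_n=\lcm(P_n,Q_n)\).
Then \(q_n\mid q_{n+1}\), item (i) holds, and every integer prime to \(\Delta\) divides some \(q_n\).

\smallskip\noindent Item (ii).
With \(S_n=\lcm\{p-1:p\le n\text{ prime}\}\) we have \(L_n\le S_n^rQ_n^{d^2}\), and \(\log Q_n=o(n)\).
Fix a large integer \(a_0\).
Each prime factor \(\ell\) of \(S_n\) contributes at most \(\log n\) to \(\log S_n\).
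Those with \(\ell\le n/a_0\) contribute at most \(Cn/a_0\) in total for large \(n\), with \(C\) absolute.
For each of the others, \(a\ell+1\) is prime for some \(a<a_0\), so together they contribute \(O_{a_0}(n/\log n)\).
Hence \(\log S_n=o(n)\).

\smallskip\noindent Item (iii).
The inclusion \(\supseteq\) holds because \(\Gamma_+\) is a group modulo \(q_n\).
Conversely, let \(k'\) lie in the intersection.
For every \(q\) prime to \(\Delta\) there is then \(\gamma_q\in\Gamma_+\) with \(k'\equiv\gamma_qk\) modulo \(q\).
Choose independent linear forms \(\ell_1,\dots,\ell_d\), with coefficients in \(\mathcal O_K\), such that \(\ell_j\circ\gamma=\chi_j(\gamma)\ell_j\) for all \(\gamma\in\Gamma\).
We have
\[
\ell_j(k')\equiv\chi_j(\gamma_q)\,\ell_j(k)\pmod{q\mathcal O_K},
\]
and \(\chi_j(\gamma_q)\) is a unit modulo \(q\).
As \(q\) is arbitrarily large, \(\ell_j(k)\) and \(\ell_j(k')\) vanish for the same indices \(j\).

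Let \(I\) be the set of remaining indices.
Let \(G\subset K^\times\) be generated by the \(\chi_j(\Gamma)\), \(\ell_j(k)\) and \(\ell_j(k')\) with \(j\in I\), and put \(u=(\ell_j(k')/\ell_j(k))_{j\in I}\in G^I\).
Given \(a\ge1\), take Chevalley's modulus \(q\) prime to \(\Delta\) and to the norms of these \(\ell_j(k)\) and \(\ell_j(k')\).
Then each \(u_j\chi_j(\gamma_q)^{-1}\) is an \(a\)-th power in \(G\).
So the image of \(u\) in the finitely generated abelian group \(G^I/(\chi_j)_{j\in I}(\Gamma)\) is an \(a\)-th power for every \(a\), and is trivial.
This says that \(k'=\gamma k\) for some \(\gamma\in\Gamma\).
\end{proof}

\section{Correlations on nilmanifolds}\label{sec:mixing}

We follow the strategy of \cite{GS,SY}.
It rests on the linear case of the Green--Tao theorem \cite[Theorem 2.9]{GT}, which says the following of a fixed nilmanifold \(\Lambda\backslash N\).
Suppose that the average of a function \(f\) over the points \(\Lambda g^l\), \(1\le l\le L\), differs from its integral by more than \(\delta\norm f_{\Lip}\), where \(0<\delta<\frac12\).
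Then some non-trivial character of the maximal torus factor, of size at most \(C\delta^{-C}\), takes at \(g\) a value within \(C\delta^{-C}/L\) of \(0\in\R/\Z\).

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Put \(\gamma=\alpha^n\beta^j\) and \(\gamma'=\alpha^{n'}\beta^{j'}\), and let \(C_\gamma,C_{\gamma'}\) be the matrices they induce on \(\T^{d'}\).
Normalise so that \(\norm u_\infty\le\frac12\), and let \(\delta>0\) be the quantity to be estimated.
Smoothing \(u\) gives a function \(u'\) of zero mean, with \(\norm{u'}_{\Lip}\le C\delta^{-C}\), for which the same quantity is at least \(\delta/2\).

Choose \(g\in N\) whose image in \(\T^{d'}\) generates a dense subgroup, so that \((\Lambda g^l)_l\) equidistributes in \(X\).
The averages of \(u'\otimes u'\) along the orbit of \((\gamma g,\gamma'g)\) in \(X\times X\) converge to \(\Leb_X(u'\circ\gamma\cdot u'\circ\gamma')\), whereas the integral of \(u'\otimes u'\) is zero.
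Apply the Green--Tao theorem on \(X\times X\) and let \(L\to\infty\).
Only finitely many characters are in play, so one of them vanishes at \((\gamma g,\gamma'g)\).
By the choice of \(g\), this gives non-zero \(k,k'\in\Z^{d'}\) with
\[
C_\gamma^\top k=-C_{\gamma'}^\top k',\qquad|k|,|k'|\le C\delta^{-C}.
\]

Triangularise the \(A_i^\top\) simultaneously over a number field, so that the matrices are lower triangular.
Let \(\ell\) be the first coordinate that does not vanish at \(k\).
Then
\[
\ell(k')=-\lambda^{n-n'}\kappa^{j-j'}\ell(k),
\]
where \(\lambda=\lambda_1\) and \(\kappa=\prod_i\lambda_i^{b_i}\) for some joint eigenvalue.
The logarithmic Weil height of \(\lambda^{n-n'}\kappa^{j-j'}\) is therefore at most \(C\log(1/\delta)\).
By the choice of \(b\), the numbers \(\lambda\) and \(\kappa\) are multiplicatively independent.
Their logarithmic embeddings as \(S\)-units are then linearly independent over \(\R\), so the same height is at least \(c(|n-n'|+|j-j'|)\).
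Comparing the two bounds proves the lemma.
\end{proof}

\end{document}
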